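\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{A gap for the Einstein constants of K\"ahler submanifolds of projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Compact K\"ahler--Einstein submanifolds of complex projective space are conjectured to be homogeneous. Lee recently proved this for threefolds. We prove it in every dimension $n$ when the Einstein constant exceeds $\frac13(2n+\log_2n)+1$: the only examples are linear spaces and quadrics. We also show that no birationally superrigid Fano manifold of dimension at least two occurs. The conjecture in general remains open.
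\end{abstract}

\maketitle

\section{Introduction}

A classical question in K\"ahler geometry asks when the restriction of the Fubini--Study metric to a complex submanifold is Einstein. Let $X$ be a compact connected complex manifold of dimension $n$, and let $\iota=[s_0:\dots:s_N]\colon X\to\mathbb P^N$ be a holomorphic immersion. Put
\[
L=\iota^*\mathcal O(1),\qquad \omega=\sqrt{-1}\,\partial\bar\partial\log\textstyle\sum_i|s_i|^2 .
\]
We call $X$ a \emph{K\"ahler--Einstein submanifold} with \emph{Einstein constant} $\lambda$ if $\mathrm{Ric}(\omega)=\lambda\omega$. A linear subspace has $\lambda=n+1$ and the standard quadric has $\lambda=n$. Hulin \cite{Hu} proved that $\lambda>0$, so $X$ is a Fano manifold. The following problem grew out of the work of Smyth \cite{Sm} and Chern \cite{Ch} on hypersurfaces. An affirmative answer is conjectured in \cite[Chapter 4]{LZ}.

\begin{problem}\label{prob}
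Is every compact K\"ahler--Einstein submanifold of $\mathbb P^N$ homogeneous?
\end{problem}

The classical results restrict the codimension or the equations of $X$ \cite{Sm,Ch,Ts,Ha}.

\begin{theorem}[Smyth, Chern, Tsukada, Hano]
A K\"ahler--Einstein submanifold of dimension $n\ge2$ which has codimension at most two, or is a complete intersection, is a linear subspace or a quadric.
\end{theorem}

More recent results restrict the dimension \cite{CL,Lee}.

\begin{theorem}[Caib\u ar--Loi, Lee]
Problem~\ref{prob} has an affirmative answer for $n\le3$.
\end{theorem}

The toric case is also known; see the account in \cite{Lee}. Here we assume nothing about the dimension, the codimension or the symmetries of $X$, and ask which constants $\lambda$ can occur. The values $n+1$ and $n$ are covered by the theorem of Kobayashi and Ochiai \cite{KO}. For the values below them one cannot appeal to a classification of Fano manifolds, which is available only in index at least $n-2$. Our main result shows that, for large $n$, almost the whole upper third of the interval $(0,n)$ is empty.

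\begin{theorem}\label{thm:main}
Let $X$ be a compact K\"ahler--Einstein submanifold of dimension $n$ with Einstein constant $\lambda\le n-1$. Then
\begin{equation}\label{eq:main}
3\lambda\le 2n+3+\log_2(n-\lambda).
\end{equation}
Consequently, every compact K\"ahler--Einstein submanifold with
\[
\lambda>\tfrac13(2n+\log_2n)+1
\]
is a linear subspace or a standard quadric in a linear subspace.
\end{theorem}

Equality in \eqref{eq:main} holds for the Grassmannian $\mathrm{Gr}(2,5)$ and for the spinor tenfold; see the Appendix. The first half of the proof gives two further obstructions, which apply also when $\lambda$ is small.

\begin{theorem}\label{thm:second}
Let $X$ be a compact K\"ahler--Einstein submanifold of $\mathbb P^N$ of dimension $n\geq 2$.
\begin{enumerate}
\item[(a)] If $\lambda<n$, then $N-n>n+1-\lambda$.
\item[(b)] $X$ is not a birationally superrigid Fano manifold of Picard number one.
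\end{enumerate}
\end{theorem}

Part (a) contains Hano's theorem, because a complete intersection of degrees $d_i\ge2$ has $n+1-\lambda=\sum(d_i-1)\ge N-n$.

These results do not settle Problem~\ref{prob} in full. Nor do we claim that the coefficient $2/3$ is asymptotically optimal: the Grassmannians of $2$-planes have only $\lambda=n/2+2$.

The proof uses the matrix $J(x,q)$ which pairs the affine tangent spaces of $X$ at two points. In Section~\ref{sec:pol} we write the Einstein equation as a statement about $\det J$. In Section~\ref{sec:rank} we find a point where the rank of $J$ is less than $\lambda$. Near this point $J$ defines a vector bundle of small rank on a real projective space, and in Section~\ref{sec:K} we obstruct this bundle by K-theory.

Polarizing the K\"ahler potential goes back to Calabi \cite{Ca}. The polarized Einstein equation, the order estimate in Lemma~\ref{lem:div}(c), and the divisor over the hyperplane at infinity used in Section~\ref{sec:rank} all appear in \cite{Lee}; we include the short proofs that we need. Section~\ref{sec:K} adapts two ideas from topology: the treatment of nonsingular matrix pencils by Adams, Lax and Phillips \cite{ALP}, and Atiyah's use of $\gamma$-operations to bound the rank of a bundle \cite{At}.

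\section{The polarized Einstein equation}\label{sec:pol}

Let $\overline X$ be the conjugate manifold of $X$, and let
\[
P(x,q)=\sum_i s_i(x)\,\overline{s_i}(q)\in H^0(X\times\overline X,\,L\boxtimes\overline L).
\]
In local coordinates $x_i$, $q_j$ and local frames, define the square matrix of size $n+1$
\[
J=\begin{pmatrix}P&P_{q_j}\\ P_{x_i}&P_{x_iq_j}\end{pmatrix},
\]
where subscripts denote partial derivatives. Its rows and columns are numbered from $0$ to $n$. A change of coordinates or frames multiplies $J$ on both sides by invertible matrices, so the rank of $J$ and the divisor of $\det J$ are well defined. We have
\begin{equation}\label{eq:det}
\det J=P^{n+1}\det(\partial_{x_i}\partial_{q_j}\log P).
\end{equation}
In particular, neither $P$ nor $\det J$ vanishes on the diagonal $\{(x,\bar x)\}$.

\begin{lemma}\label{lem:div}
Put $m=n+1-\lambda$.
\begin{enumerate}
\item[(a)] $\Div(\det J)=m\Div P$.
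\item[(b)] If $\lambda>(n+1)/2$, then $\lambda$ is an integer and $\lambda\le n+1$.
\item[(c)] If $P$ vanishes to order $\mu$ at a point of $X\times\overline X$, then $\lambda\mu\le2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:det}, the Einstein equation says that
\[
\partial_x\partial_q\log\det J=m\,\partial_x\partial_q\log P
\]
on the diagonal. The diagonal is maximally totally real, so this identity of meromorphic tensors holds on all of $X\times\overline X$.

Let $\{\rho=0\}$ be a component of the zero set of $P$ or of $\det J$, with $\rho$ a reduced local equation. It misses the diagonal, so it is not pulled back from either factor. Hence $\partial_x\rho$ and $\partial_q\rho$ are nonzero at its general point. There
\[
\partial_x\partial_q\log\rho=-\rho^{-2}\,\partial_x\rho\otimes\partial_q\rho+O(\rho^{-1})
\]
has a pole of order exactly two. Comparing the double poles gives (a).

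The divisor of $P$ is nonempty, since $L\boxtimes\overline L$ is ample. Along a component of multiplicity $a$, the function $\det(\partial_x\partial_q\log P)$ has a pole of order $a\lambda$, by (a) and \eqref{eq:det}. The double pole above has rank one, so $a\lambda\le n+1$. If $\lambda>(n+1)/2$, then $a=1$, which proves (b).

Finally, each term in the expansion of $\det J$ is a product of $n+1$ derivatives of $P$ of total order $2n$. Hence $m\mu\ge(n+1)\mu-2n$, which is (c).
\end{proof}

\section{A point of small rank}\label{sec:rank}

Fix $q\in\overline X$, together with coordinates and a frame at $q$. The sections
\[
\sigma_0=P(\cdot,q),\qquad \sigma_j=P_{q_j}(\cdot,q)\quad(1\le j\le n)
\]
of $L$ define a rational map $\varphi\colon X\dashrightarrow\mathbb P^n$. For a prime divisor $E$ over $X$, let $A(E)>0$ be its log discrepancy, and put $v(E)=\min_j\ord_E\sigma_j$.

\begin{lemma}\label{lem:rank}
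Assume $0<\lambda<n$. For every $q\in\overline X$ there is a prime divisor $E$ over $X$ with
\[
A(E)<\lambda\,v(E).
\]
At every point $x$ of its center, $\rank J(x,q)<\lambda$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the standard volume form on $\mathbb C^n\subset\mathbb P^n$. It has a pole of order $n+1$ along the hyperplane at infinity $H$. Since $\sigma_j/\sigma_0=\partial_{q_j}\log P$, we have
\[
\varphi^*\Omega=\det(\partial_{x_i}\partial_{q_j}\log P)\,dx_1\wedge\dots\wedge dx_n .
\]
This form is nonzero at $\bar q$, and by Lemma~\ref{lem:div}(a) its divisor is $-\lambda\Div\sigma_0$. In particular $\varphi$ is dominant.

On a smooth model on which $\varphi$ is a morphism, choose a prime divisor $E$ mapping onto $H$. Let $\varepsilon\ge1$ be its multiplicity in the pull-back of $H$, so that $\ord_E\sigma_0=v(E)+\varepsilon$. The pull-back of $\Omega$ has order $-n\varepsilon-1$ along $E$. Computed from $X$, the same order is $A(E)-1-\lambda\ord_E\sigma_0$. Therefore
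\[
A(E)=\lambda\,v(E)-(n-\lambda)\varepsilon<\lambda\,v(E).
\]

It follows that $v(E)>0$, so all the $\sigma_j$ vanish at any point $x$ of the center of $E$. Thus $r=\rank J(x,q)$ is the rank of $d\sigma_0,\dots,d\sigma_n$ at $x$. Choose local coordinates $x_1,\dots,x_n$ at $x$, of which $r$ are among the $\sigma_j$. Then
\[
A(E)\ge\sum_i\ord_Ex_i\ge r\,v(E),
\]
and hence $r<\lambda$.
\end{proof}

This proof uses only Lemma~\ref{lem:div}(a) and the nonvanishing of $P$ on the diagonal.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
(a) The matrix $J$ is the product of an $(n+1)\times(N+1)$ matrix and an $(N+1)\times(n+1)$ matrix. Both have rank $n+1$, because $\iota$ is an immersion. Hence $\rank J\ge2n+1-N$ everywhere, and Lemma~\ref{lem:rank} gives $\lambda>2n+1-N$.

(b) A Fano manifold of Picard number one is birationally superrigid if and only if $(X,c\mathcal M)$ is canonical for every linear system $\mathcal M$ without fixed components and every $c>0$ with $c\mathcal M\sim_{\mathbb Q}-K_X$; see \cite{CS}. Assume that $X$ has Picard number one. We construct such a pair which is not canonical.

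By Lemma~\ref{lem:div}(a), $R=1/\det(\partial_x\partial_q\log P)$ is a holomorphic section of $K_X^{-1}\boxtimes K_{\overline X}^{-1}$. Its divisor $\Gamma=\lambda\Div P$ misses the diagonal.

Suppose first that $\Gamma$ is reducible or nonreduced. Then some component of $\Gamma$ restricts to each $X\times\{q\}$ as a divisor of class $-K_X/c$, with $c\ge2$. These restrictions are linearly equivalent, since $\mathrm{Pic}\,X$ is discrete. They have no common point, since $\Gamma$ misses the diagonal. A general pencil $\mathcal M$ in their linear system has base locus of codimension two. Blowing it up gives a divisor whose log discrepancy for $(X,c\mathcal M)$ is $2-c\le0$.

Suppose now that $\Gamma$ is prime. The section $R$ satisfies the conclusion of Lemma~\ref{lem:div}(a) with $\lambda=1$, so Lemma~\ref{lem:rank} applies to it. Let $\mathcal M\subset|-K_X|$ be spanned by $R(\cdot,q)$ and the $R_{q_j}(\cdot,q)$. The set $\{R=\partial_qR=0\}$ is a proper closed subset of $\Gamma$, so $\mathcal M$ has no fixed component for general $q$. By Lemma~\ref{lem:rank} there is a divisor $E$ with $A(E)<v(E)$. Thus $(X,\mathcal M)$ is not even log canonical.
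\end{proof}

For large $\lambda$ we can describe $J$ more precisely near a point of small rank.

\begin{proposition}\label{prop:local}
Assume $\lambda\le n-1$ and $3\lambda>2n+3$, and put $k=n-\lambda$. Then $k$ is a positive integer. There are integers $e$ and $r$ with
\[
1\le e\le k,\qquad r\ge3,\qquad n=k+e+r,
\]
and a holomorphic square matrix $B(y)$ of size $k+e+1$, defined near $0\in\mathbb C^r$, such that
\begin{enumerate}
\item[(i)] $B(0)=0$, and the first row of $B$ vanishes to order at least two at $0$;
\item[(ii)] $\det B(y)=c\,(y_1^2+\dots+y_r^2)^{k+1}+O(|y|^{2k+3})$ with $c\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:div}(b), $\lambda$ is an integer. By Lemma~\ref{lem:div}(a), $\det J$ is locally a unit times $P^{k+1}$. Let
\[
\Sigma=\{(x,q):\rank J(x,q)<\lambda\},
\]
with its reduced structure. At a point of $\Sigma$ the corank of $J$ is at least $k+2$, so $\det J$ vanishes to order at least $k+2$. Hence $P$ vanishes there to order at least two. Since $3\lambda>2n$, Lemma~\ref{lem:div}(c) shows that the order is exactly two.

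By Lemma~\ref{lem:rank}, $\Sigma$ maps onto $\overline X$. Choose a smooth point $o$ of $\Sigma$ at which this map is a submersion. Put
\[
r=\rank J(o),\qquad e=\lambda-r\ge1 .
\]
Then $n=k+e+r$. Row $0$ and column $0$ of $J(o)$ vanish, so we may choose coordinates centered at $o$ with
\[
\bigl(P_{x_iq_j}(o)\bigr)=\begin{pmatrix}I_r&0\\0&0\end{pmatrix}.
\]

We claim that $P_{q_j}$ vanishes to order at least two at $o$ for $j>r$. Indeed, its derivatives in the $x$-directions vanish at $o$. It also vanishes identically on $\Sigma$, and $T_o\Sigma$ and the $x$-directions together span the tangent space of $X\times\overline X$.

Split the indices into $F=\{1,\dots,r\}$ and $G=\{0,r+1,\dots,n\}$. The block $J_{FF}$ is invertible near $o$, and the other three blocks vanish at $o$. The Schur complement
\[
\widetilde B=J_{GG}-J_{GF}J_{FF}^{-1}J_{FG}
\]
has size $n+1-r=k+e+1$ and vanishes at $o$. By the claim, its first row vanishes to order at least two. Its determinant is a unit times $P^{k+1}$, and so has order $2k+2$. Hence $k+e+2\le2k+2$, that is, $e\le k$. Consequently $r\ge n-2k=2\lambda-n>2$.

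The Hessian of $P$ at $o$ has rank at least $r$. Choose an $r$-dimensional linear subspace on which it is nondegenerate, and linear coordinates $y$ on this subspace with $P=\sum y_i^2+O(|y|^3)$. The restriction $B$ of $\widetilde B$ satisfies (i) and (ii).
\end{proof}

\section{The obstruction in K-theory}\label{sec:K}

We first recall the facts that we need. Let $r\ge3$ and $f=\lfloor(r-1)/2\rfloor$. Let $\xi$ be the complexified tautological line bundle on $\mathbb{RP}^{r-1}$, and put $\nu=\xi-1$. By \cite[Theorem 7.3]{Ad}, the reduced complex K-group of $\mathbb{RP}^{r-1}$ is cyclic of order $2^f$ with generator $\nu$, and $\nu^2=-2\nu$.

The operation $\gamma_t=\sum\gamma^it^i$ turns sums into products, and $\gamma_t(\nu)=1+\nu t$. If $C$ is a complex vector bundle of rank $d$, then $\gamma^i([C]-d)=0$ for $i>d$; see \cite{At}.

\begin{lemma}\label{lem:bundle}
Let $k,e,r$ and $B$ be as in Proposition~\ref{prop:local}. There is a complex vector bundle $C$ of rank $k-e$ on $\mathbb{RP}^{r-1}$ such that
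\begin{equation}\label{eq:class}
[C]-(k-e)=k\nu+\tau,\qquad 2\tau=0 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=k+e+1$ and $V=\mathbb C[[s]]^{\kappa}$. For $y$ in the real unit sphere $S^{r-1}$, let $B_y(s)=B(sy)$. By (ii), $\det B_y$ has order exactly $2k+2$ in $s$. Thus $V/B_yV$ has dimension $2k+2$ for every $y$. By (i),
\[
B_yV\subset V':=s^2\mathbb C[[s]]\oplus\bigl(s\,\mathbb C[[s]]\bigr)^{\kappa-1}.
\]

The subspaces $B_yV$ and $sB_yV$ contain $s^{2k+3}V$. Modulo $s^{2k+3}V$, they are images of continuous families of linear maps of constant rank. Hence all the quotients used below are vector bundles on $S^{r-1}$. Since $B_{-y}(-s)=B_y(s)$, the involution
\[
(y,u(s))\longmapsto(-y,u(-s))
\]
acts on them, and they descend to $\mathbb{RP}^{r-1}$.

Let $W$ and $C$ be the bundles with fibers $V/B_yV$ and $V'/B_yV$. The space $V/V'$ has $\kappa$ even basis vectors and one odd basis vector. Therefore
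\begin{equation}\label{eq:W}
[W]=[C]+\kappa+\xi ,
\end{equation}
and $C$ has rank $2k+2-(\kappa+1)=k-e$.

Next we filter the bundle $V/sB_yV$ in two ways. The subbundle $B_yV/sB_yV$ is trivial of rank $\kappa$, with the columns of $B_y$ as an invariant frame, and the quotient is $W$. The subbundle $sV/sB_yV$ is $\xi\otimes W$, and the quotient is trivial of rank $\kappa$. Hence $[W]=\xi[W]$, that is, $\nu[W]=0$.

Write $[C]=(k-e)+b\nu$ with $b\in\mathbb Z$. By \eqref{eq:W}, $[W]=2k+2+(b+1)\nu$. Therefore
\[
0=\nu[W]=2(k-b)\nu ,
\]
and \eqref{eq:class} holds with $\tau=(b-k)\nu$.
\end{proof}

\begin{proposition}\label{prop:bound}
In the situation of Proposition~\ref{prop:local}, $n\le3k+3+\log_2k$.
\end{proposition}

\begin{proof}
Since $r\le2f+2$, we have
\begin{equation}\label{eq:n}
n\le k+e+2f+2 .
\end{equation}

Suppose first that $k\le2$. If $e=k$, then $C=0$. Otherwise $k=2$, $e=1$, and $C$ is a line bundle, hence trivial or isomorphic to $\xi$. In every case $[C]=(k-e)+b\nu$ with $0\le b<k$. The relation $2(k-b)\nu=0$ gives $2^f\le2k$, so $f\le k$. By \eqref{eq:n}, $n\le4k+2$. For $k=1,2$ this number equals $3k+3+\log_2k$.

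Suppose now that $k\ge3$. The class $\tau$ in \eqref{eq:class} is $0$ or $2^{f-1}\nu$. In the second case
\[
\gamma^i(\tau)=\binom{2^{f-1}}{i}(-2)^{i-1}\nu\qquad(i\ge1).
\]
The coefficient is zero or has $2$-adic valuation $f+i-2-\ord_2i$. This is at least $f-1$ for all $i\geq 1$, and at least $f$ for $i\ge3$. So in both cases $\nu\gamma^i(\tau)=0$ for $i\ge1$, and $\gamma^i(\tau)=0$ for $i\ge3$. It follows that
\[
\gamma_t(k\nu+\tau)=(1+\nu t)^k+\gamma^1(\tau)\,t+\gamma^2(\tau)\,t^2 .
\]

Put $i_0=\max\{3,\,k-e+1\}$. Since $1\le e\le k$, we have $i_0\le k$ and $e+i_0\le k+3$. The bundle $C$ has rank $k-e$, so
\[
\binom ki(-2)^{i-1}\nu=0\qquad(i_0\le i\le k).
\]
For $i=k$ this gives $f\le k-1$. By Kummer's theorem $\ord_2\binom ki\le\log_2k$, so for $i=i_0$ it gives $f\le i_0-1+\log_2k$. Adding these two bounds and using \eqref{eq:n}, we obtain
\[
n\le2k+e+i_0+\log_2k\le3k+3+\log_2k .\qedhere
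\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda\le n-1$. If $3\lambda\le2n+3$, then \eqref{eq:main} is clear. Otherwise Propositions~\ref{prop:local} and~\ref{prop:bound} apply with $k=n-\lambda$, and they give \eqref{eq:main}.

Now assume $\lambda>\frac13(2n+\log_2n)+1$. By Lemma~\ref{lem:div}(b), $\lambda$ is an integer at most $n+1$, and \eqref{eq:main} excludes $\lambda\le n-1$. Thus $c_1(X)=\lambda\,c_1(L)$, with $L$ ample and $\lambda\in\{n,n+1\}$. By \cite{KO}, $(X,L)$ is a projective space or a smooth quadric with its hyperplane bundle. K\"ahler--Einstein metrics are unique up to automorphisms \cite{BM}, so $\omega$ is the standard metric. By Calabi's rigidity theorem \cite{Ca}, $\iota$ is the standard embedding up to a unitary transformation.
\end{proof}

\section{Appendix}

The table lists some homogeneous examples in their minimal embeddings, where $\lambda$ is the Fano index. The last column is the difference between the two sides of \eqref{eq:main}.

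\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$X$ & $n$ & $\lambda$ & $2n+3+\log_2(n-\lambda)-3\lambda$\\
\hline
$\mathrm{Gr}(2,5)$ & 6 & 5 & 0\\
$\mathrm{Gr}(2,6)$ & 8 & 6 & 2\\
spinor tenfold & 10 & 8 & 0\\
$F_4/P_4$ & 15 & 11 & 2\\
$E_6/P_1$ & 16 & 12 & 1\\
\hline
\end{tabular}
\end{center}

\end{document}
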